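# A quantization of the moduli space of flat PSL(2,ℝ)-connections for every value of ħ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekhov, Fock and Kashaev quantized the Teichmüller space of a punctured surface for every $\hbar>0$. Kashaev later reached the flat $PSL(2,\mathbb R)$-connections of non-maximal Euler number through the quantum '$ax+b$' group of Woronowicz and Zakrzewski, which requires $\pi/\hbar$ to be an odd integer. We remove this restriction. We first show that the generators and relations of Woronowicz and Zakrzewski carry a locally compact quantum group structure for every $\hbar>0$, with no additional generator. The unitary implementing its comultiplication satisfies the relations of the Ptolemy groupoid. This gives projective unitary representations of pure mapping class groups for every $\hbar$, every Euler number and all boundary lengths. They are faithful, except possibly on finitely many small surfaces.

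## Introduction

Let $\Sigma$ be an oriented surface of genus $g$ with $n\ge1$ punctures and Euler characteristic $\chi<0$. A flat $PSL(2,\mathbb R)$-connection on $\Sigma$ with parabolic or hyperbolic holonomy around the punctures has an Euler number $\nu$, an integer between $-|\chi|$ and $|\chi|$. The extreme values give Teichmüller space. In the late 1990s Chekhov and Fock [CF] and Kashaev [K1] quantized this part for every $\hbar>0$ and obtained projective unitary representations of the mapping class group. The phase space of $PSL(2,\mathbb R)$ Chern–Simons theory, however, contains all Euler numbers (see [Mi]).

In 2005 Kashaev [K2] gave coordinates for all of them. Each triangle of an ideal triangulation carries a sign $\varepsilon$, the sign of a shear coordinate is the product of the two adjacent signs, and $\nu=\frac12\sum\varepsilon$. A flip is given by the usual rational formulas, but shear coordinates can now be negative. After quantization one meets sums of two self-adjoint operators of opposite signs, and such sums fail to be essentially self-adjoint.

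Woronowicz [W] described their self-adjoint extensions by reflection operators. With Zakrzewski he used them to construct a quantum '$ax+b$' group [WZ], generated by a positive operator, a self-adjoint operator and a reflection. Their comultiplication is coassociative for $\hbar=\pm\pi/(2k+3)$, $k=0,1,\dots$. Kashaev's quantization [K3] rests on this group and is therefore tied to these values.

Two ways around the restriction are known for quantum groups. One can require the self-adjoint generator to be positive (see [DJM] for the state of this theory in higher rank), but then only Teichmüller space is seen. Alternatively, Pusz and Woronowicz [PW] let $\hbar$ run through an interval by adjoining a fourth, unitary, generator. We know of no quantization of the non-maximal Euler numbers for general $\hbar$, and of no group structure on the original three generators for general $\hbar$. We construct both. Quantum groups are understood in the sense of [KV].

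**Definition 1.** *Let $\mathcal M$ be a von Neumann algebra and $\Delta:\mathcal M\to\mathcal M\otimes\mathcal M$ a coassociative unital normal $*$-homomorphism. The pair $(\mathcal M,\Delta)$ is a locally compact quantum group if there are normal semifinite faithful weights $\varphi,\varphi'$ such that*
$$\varphi((\omega\otimes\iota)\Delta(Z))=\omega(1)\varphi(Z),\qquad \varphi'((\iota\otimes\omega)\Delta(Z))=\omega(1)\varphi'(Z)$$
*for all $\omega\in\mathcal M_*^+$ and all positive $Z$ of finite weight.*

Our method comes from the construction of $\widetilde{SU}_q(1,1)$ by Koelink and Kustermans [KK], which builds on ideas of Korogodsky and Woronowicz. They glue sheets of opposite sign to obtain a self-adjoint extension, and they implement it by a unitary made of special functions. The phase used in the gluing is left free until coassociativity determines it, and the obvious choice turns out to be wrong. A symmetry of the special functions then produces the Haar weight.

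We follow this scheme, but allow the gluing phase to be an *operator*. It is a Weyl operator formed from the generators already present, and it depends on a real number $c$. Coassociativity becomes the condition
$$c^2+\frac{\pi}{2\hbar}\in\frac12+\mathbb Z .$$
For $c=0$ this is the restriction of [WZ]. For every $\hbar$ it has a solution $c$. The resulting quantum groups are described in Theorem 3.3, and the representations of mapping class groups in Theorem 4.3.

Several ingredients are borrowed. Our function $F$ is, up to conventions, Woronowicz's quantum exponential function. For $\hbar<\pi$, Proposition 5.1 is a form of his exponential equation; we give a short proof for all $\hbar$. The idea of absorbing the unwanted phase in non-commuting unitaries goes back to [PW]. Our operators $T$ and $A$ are modelled on Kashaev's. For $c=0$ the Haar weights were found by Van Daele [VD], and Proposition 3.1 is a modularity condition as in [SW].

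Section 1 introduces the generators and Section 2 the comultiplication. The pentagon relation is stated at the end of Section 2 and proved in Section 5. Section 3 deals with the Haar weights and Section 4 with surfaces. The facts about Faddeev's quantum dilogarithm are collected in the appendix.

## Notations and conventions.

Fix $b>0$ and put
$$\hbar=2\pi b^2,\qquad a=\frac{i}{2b},\qquad c_b=a+\frac{ib}2,\qquad \eta=e^{i\pi/4b^2},\qquad\theta=i/\eta .$$
Let $\Phi$ be Faddeev's quantum dilogarithm with parameter $b$, and set
$$\Phi_+(x)=\Phi(x+a),\qquad\Psi(x)=e^{\pi x/b}\,\Phi(x+a).$$

Let $H=L^2(\mathbb R)\otimes\mathbb C^2$. On $L^2(\mathbb R)$ we have the position operator $q$ and $p=\frac1{2\pi i}\frac d{dq}$. On $\mathbb C^2$ we have matrix units $e_{jk}$ with $j,k\in\{+,-\}$, and we put $\varepsilon=e_{++}-e_{--}$ and $\psi=e_{-+}$. Tensor legs are indicated as in $q_1$, $w^{(1)}$ or $T_{13}$. The flip of $H\otimes H$ is $P$.

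For real linear combinations $L,L'$ of the $p_i,q_i,\varepsilon_i$, define $\omega(L,L')$ by $[L,L']=\omega(L,L')/2\pi i$, and put $W(L)=e^{2\pi iL}$. Then $\omega(p,q)=1$ and
$$W(L)W(L')=e^{i\pi\omega(L,L')}W(L+L'),\qquad W(L)f(L')=f(L'+\omega(L,L'))W(L).\tag{0.1}$$

A *Gaussian* is a function $Ce^{-\alpha x^2+\alpha'x}$ with $\operatorname{Re}\alpha>0$. The span of the vectors of $H$ with Gaussian components is $\mathcal G$. Inner products are linear in the second variable, and $\hat g(t)=\int g(x)e^{2\pi itx}dx$.

## 1. The von Neumann algebra underlying quantum 'ax+b'.

Throughout the paper we fix $c\in\mathbb R$ and $\kappa\in\{1,-1\}$ such that
$$\kappa\,e^{i\pi c^2}=\theta.\tag{1.1}$$
This is the condition of the introduction. Put $z=c\varepsilon/2$ and define, with indices in $\mathbb Z/3$,
$$w_0=q+z,\qquad w_1=p-q-z,\qquad w_2=-p+z,$$
$$\psi_0=\psi W(-cq),\qquad\psi_1=\psi W(-cp-cq),\qquad\psi_2=\psi W(-cp).$$
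In Section 4 the three indices will label the sides of a triangle.

**Lemma 1.1.** *We have $w_0+w_1+w_2=z$ and $\omega(w_j,w_{j+1})=-1$. Moreover*
$$\psi_jw_k=(w_k+c\,\delta_{jk})\psi_j,\qquad\psi_{j+1}=\psi_jW(cw_{j+2}).$$

*Proof.* Use (0.1), the relation $\psi z=(z+c)\psi$, and the fact that $W(cz)=e^{i\pi c^2}$ on the initial space of $\psi$. For instance, $\psi_0W(cw_2)=e^{i\pi c^2}\psi W(-cq)W(-cp)=\psi_1$. ∎

The generators of our quantum group are
$$K=e^{2\pi bp},\qquad E=\varepsilon\,e^{2\pi bw_0},\qquad J=\psi_2+\psi_2^*.$$
They satisfy the relations of [WZ]:
$$K^{it}EK^{-it}=e^{\hbar t}E,\qquad J=J^*=J^{-1},\qquad JK=KJ,\qquad JE=-EJ.\tag{1.2}$$
From them one recovers $\varepsilon,p,q$ and $\psi$, so they generate $B(H)$.

**Lemma 1.2.** *(1) There is a unitary $A$ on $H$ with $A^3=1$ that commutes with $\varepsilon$ and satisfies $Aw_jA^*=w_{j+1}$ and $A\psi_jA^*=\psi_{j+1}$.*

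*(2) There is a $*$-anti-automorphism $R$ of $B(H)$ with*
$$R(w_0)=-w_1,\quad R(w_1)=-w_0,\quad R(\psi_0)=\psi_1,\quad R(\psi_1)=\psi_0 .$$

*Proof.* The triples
$$(p-q-2z,\ -q,\ \psi W(-2cq))\qquad\text{and}\qquad(q-p+2z,\ p,\ \psi^*W(2cp))$$
satisfy the same relations as $(q,p,\psi)$, and each generates $B(H)$. By the Stone–von Neumann theorem, each is the image of $(q,p,\psi)$ under an automorphism.

Let $A$ implement the first automorphism. It permutes the $w_j$ as stated, and (0.1) gives $A\psi_0A^*=\psi_1$. The other $\psi_j$ follow by Lemma 1.1. So $A^3$ is a scalar, which we normalize to $1$.

Let $R$ be the transposition $(q,p,\psi)\mapsto(q,-p,\psi^*)$ followed by the second automorphism. Then $R(z)=-z$, $R(w_2)=-w_2$, and $R$ acts on $w_0,w_1$ as stated. By (0.1),
$$R(\psi_0)=W(-c(q-p+2z))\,\psi W(-2cp)=\psi_1.$$
Finally $R(\psi_1)=R(\psi_0W(cw_2))=W(-cw_2)\psi_1=\psi_0$. ∎

## 2. The comultiplication of quantum 'ax+b'.

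We want $\Delta(K)=K\otimes K$, and we want $\Delta(E)$ to be a self-adjoint extension of $1\otimes E+E\otimes K$. Where the two summands have the same sign, $\Phi$ conjugates the first summand into the sum. Where their signs differ, the sheets $(+,-)$ and $(-,+)$ have to be glued by a reflection that commutes with the absolute values of both summands. Put
$$x=w_0^{(1)}+w_1^{(2)},\qquad h=\psi_0\otimes\psi_1^*,\qquad\beta=\kappa(h+h^*).$$
Explicitly,
$$h=(\psi\otimes\psi^*)W(c\ell),\qquad\ell=-q_1+q_2+p_2 .$$
The factor $W(c\ell)$ is the operator-valued gluing phase. By Lemma 1.1, $h$ commutes with $x$ and with the four *outer* operators $w_1^{(1)},w_2^{(1)},w_0^{(2)},w_2^{(2)}$. Also $1-2\beta^2=\varepsilon_1\varepsilon_2$.

**Definition 2.1.** *For real $x$ put*
$$F(x,0)=\Phi(x),\qquad F(x,\pm1)=\Phi_+(x)\pm i\Psi(x).$$
*On $H\otimes H$ define*
$$F=F(x,\beta),\qquad M=e^{2\pi ip_1q_2},\qquad T=MF^*,$$
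*and set $\Delta(Z)=T^*(1\otimes Z)T$ for $Z\in B(H)$.*

By (Φ1) of the appendix, $|\Phi_+(x)|^{-2}=1+e^{2\pi x/b}$. Hence $F$ is unitary, and
$$F(x,\pm1)^{-1}=\frac{1\mp ie^{\pi x/b}}{\Phi(x-a)}.\tag{2.1}$$

The next two lemmas hold for any commuting self-adjoint operators $x,\beta$ with $\beta^3=\beta$.

**Lemma 2.2.** *We have $F(x,\beta)F(-x,\beta)=\Phi(0)^2\tau$, where $\tau=e^{i\pi x^2}(1-\beta^2+\theta\beta)$.*

*Proof.* For $\beta=0$ this is (Φ2). For $\beta=\pm1$ put $r=e^{\pi x/b}$. By (Φ1) and (Φ2),
$$\Phi(x+a)\Phi(-x+a)=\Phi(0)^2e^{i\pi x^2}\eta^{-1}\frac r{1+r^2}.$$
Multiply by $(1+i\beta r)(1+i\beta/r)=i\beta(r+1/r)$. ∎

**Lemma 2.3.** *Let $x,y$ satisfy the Weyl relations with $\omega(x,y)=k\in\{0,1,2,\dots\}$, and let $y$ commute with $\beta$. Let $\sigma$ be a self-adjoint unitary commuting with $x,y$, such that $\sigma\beta=(-1)^k\beta\sigma$. Put $X=(1-2\beta^2)e^{2\pi bx}$ and $Y=\sigma e^{2\pi by}$. If $t\mapsto e^{Cx}W(ty)\xi$ is entire for every real $C$, then*
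$$F(x,\beta)\,Y\,F(x,\beta)^*\xi=\prod_{j=1}^k\bigl(1+e^{i\hbar(j-1/2)}X\bigr)\,Y\xi .$$

*Proof.* By (2.1), $G=F^{-1}$ extends holomorphically in $x$ to $\operatorname{Im}x>-b/2$, with at most exponential growth in horizontal strips. The identity
$$W(ty)G(x,\beta)\xi=G(x-kt,\beta)W(ty)\xi$$
therefore continues to $t=-ib$. So $G(x,\beta)\xi$ lies in the domain of $Y$, and the left hand side of the lemma equals
$$F(x,\beta)\,G(x+ikb,(-1)^k\beta)\,Y\xi .$$
The factor in front of $Y\xi$ is $\Phi(x)/\Phi(x+ikb)$ for $\beta=0$, and $\Phi(x-a)/\Phi(x-a+ikb)$ for $\beta=\pm1$. Now apply (Φ1). ∎

Write $m(Z)=M^*ZM$. This automorphism replaces $q_1$ by $q_1-q_2$ and $p_2$ by $p_1+p_2$, and it fixes $p_1,q_2$ and the matrix units. With $x'=w_1^{(1)}+w_2^{(2)}$ and $h'=\psi_1\otimes\psi_2^*$, substitution gives
$$\begin{gathered}
m(w_0^{(1)})=w_2^{(2)}+x,\qquad m(w_1^{(2)})=w_1^{(1)}+x,\qquad m(x')=-x,\\
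m(h')=h,\qquad m(\psi_0^{(1)})=\psi_0\otimes W(cq),\\
m\text{ fixes }w_2^{(1)},\ w_0^{(2)},\ \psi_2^{(1)},\ \psi_0^{(2)}.
\end{gathered}\tag{2.2}$$

**Proposition 2.4.** *We have $\Delta(K)=K\otimes K$. The self-adjoint operator $\Delta(E)$ agrees with $1\otimes E+E\otimes K$ on the algebraic tensor product $\mathcal G\odot\mathcal G$.*

*Proof.* We have $m(p_2)=p_1+p_2$, which commutes with $x$ and $h$. This gives the first claim. Next, $\Delta(E)=F(1\otimes E)F^*$. Apply Lemma 2.3 with $y=w_0^{(2)}$, $\sigma=\varepsilon_2$ and $k=1$, and note that $e^{i\hbar/2}XY=\varepsilon_1e^{2\pi b(x+y)}=E\otimes K$. ∎

The following lemma controls both the right Haar weight and the effect of flipping an edge twice. We write $\operatorname{Ad}U$ for $U\,\cdot\,U^*$.

**Lemma 2.5.** $\operatorname{Ad}\tau^*=m\circ\operatorname{Ad}(A_1A_2)\circ m\circ\operatorname{Ad}(PA_1^*)$.

*Proof.* The four outer operators, $h$ and $\psi_2^{(2)}$ generate $B(H\otimes H)$. The map $\operatorname{Ad}(PA_1^*)$ sends $x$ to $x'$ and $h$ to $h'^*$, while $\operatorname{Ad}(A_1A_2)$ sends $x$ to $x'$ and $h$ to $h'$. So by (2.2) the right hand side acts as follows:
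$$\begin{gathered}
w_1^{(1)}\mapsto w_1^{(1)}+x,\qquad w_2^{(2)}\mapsto w_2^{(2)}+x,\qquad w_2^{(1)}\mapsto w_2^{(1)}-x,\qquad w_0^{(2)}\mapsto w_0^{(2)}-x,\\
h\mapsto h^*,\qquad\psi_2^{(2)}\mapsto\psi_0\otimes W(cq).
\end{gathered}$$

By (1.1), $\tau=e^{i\pi x^2}S$ with $S=1-\beta^2+e^{i\pi c^2}(h+h^*)$. An outer operator $y$ commutes with $S$, so $\tau^*y\tau=y-\omega(x,y)x$. This gives the first four values. Clearly $\tau^*h\tau=h^*$.

The operator $\psi_2^{(2)}$ commutes with $x$, so it remains to compute $S^*\psi_2^{(2)}S$. It vanishes where $\varepsilon_1=-1$. On the sheet $(+,+)$ it equals $e^{-i\pi c^2}\psi_0\otimes\psi_1^*\psi_2$, and on the sheet $(+,-)$ it equals $e^{i\pi c^2}\psi_0\otimes\psi_2\psi_1^*$. By (0.1),
$$\psi_1^*\psi_2=e^{i\pi c^2}W(cq)e_{++},\qquad\psi_2\psi_1^*=e^{-i\pi c^2}W(cq)e_{--}.$$
So on both sheets we obtain $\psi_0\otimes W(cq)$. ∎

**Proposition 2.6.** *Put $\tilde R=\operatorname{Ad}P\circ(R\otimes R)$. Then $\tilde R\Delta=\Delta R$.*

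*Proof.* Write $\Delta=\operatorname{Ad}F\circ\Delta_0$, where $\Delta_0(Z)=m(1\otimes Z)$. Since $\tilde R(x)=-x$ and $\tilde R(h)=h^*$, Lemma 2.2 gives $\tilde R(F)=\Phi(0)^2\tau F^*$. Hence
$$\tilde R\Delta=\operatorname{Ad}F\circ\operatorname{Ad}\tau^*\circ\tilde R\Delta_0 .$$
It suffices to show that $\operatorname{Ad}\tau^*\circ\tilde R\Delta_0=\Delta_0R$ on the generators $w_0,w_1,\psi_0$. The map $\tilde R\Delta_0$ sends them to
$$-w_1^{(1)},\qquad-w_0^{(2)}-x,\qquad\psi_1^{(1)}.$$
By Lemma 2.5, $\operatorname{Ad}\tau^*$ sends these to $-w_1^{(1)}-x$, $-w_0^{(2)}$ and $m(\psi_1^{(2)})$. These are $\Delta_0(-w_1)$, $\Delta_0(-w_0)$ and $\Delta_0(\psi_1)$. ∎

We close this section with the result that dictates (1.1).

**Theorem 2.7.** *We have $T_{12}T_{13}T_{23}=T_{23}T_{12}$. Consequently $\Delta$ is coassociative.*

The proof occupies Section 5 and does not depend on Sections 3 and 4.

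## 3. The Haar weights on $(B(H),\Delta)$.

Put $Q=|E|^{1/2}=e^{\pi bw_0}$ and $\varphi(Z)=\operatorname{Tr}(QZQ)$. This is a normal semifinite faithful weight. Its invariance comes from the fact that transposing one leg of $T^*$ gives, after conjugation by $Q$, another unitary.

**Proposition 3.1.** *There is a unitary $\tilde T$ on $H\otimes H$ such that*
$$\langle\xi'\otimes Q\zeta',\,T^*(\xi\otimes\zeta)\rangle=\langle\bar\xi\otimes\zeta',\,\tilde T(\bar\xi'\otimes Q\zeta)\rangle\tag{3.1}$$
*for all $\xi,\xi'\in H$ and $\zeta,\zeta'\in D(Q)$.*

*Proof.* We first work in $L^2(\mathbb R)\otimes L^2(\mathbb R)$. Put $x_0=q_1+p_2-q_2$, $y=q_1+p_2$ and $\ell'=p_2-q_1$. Let $f$ be one of $\Phi,\Phi_+,\Psi$, and let $f^\sharp$ be as in Lemma 6.2. We claim that for Gaussians $\xi,\xi',\zeta,\zeta'$ and real $d,r$,
$$\begin{aligned}
&\langle\xi'\otimes e^{\pi bq}\zeta',\,f(x_0+d)W(r\ell)M^*(\xi\otimes\zeta)\rangle\\
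&\qquad=e^{-i\pi r^2-\pi br}\,\langle\bar\xi\otimes\zeta',\,f^\sharp(y+d+r)W(r\ell')M(\bar\xi'\otimes e^{\pi bq}\zeta)\rangle .
\end{aligned}\tag{3.2}$$

Temporarily replace $f$ by $e^{2\pi it\,\cdot}$ and $f^\sharp$ by $e^{i\pi t^2-\pi bt}e^{2\pi it\,\cdot}$. By (0.1), both sides of (3.2) then equal
$$e^{2\pi it(d+r)+i\pi(t^2-r^2)}\iint\xi(u)\,\overline{\zeta'(v)}\;\overline{\xi'(u+v+t+r)}\;\zeta(v+t+r)\,e^{2\pi i(t-r)u+\pi bv}\,du\,dv ,$$
which is a Gaussian in $t$. So the two sides of (3.2) have the form $\int fg_1$ and $\int f^\sharp g_2$, where the spectral densities $g_1,g_2$ are Gaussians with $\hat g_1(t)=e^{i\pi t^2-\pi bt}\hat g_2(t)$. Lemma 6.2 now proves (3.2).

We have $T^*=FM^*$ and
$$F=\sum_{j=\pm}\Bigl(\Phi(x_0)\,e_{jj}\otimes e_{jj}+\Phi_+(x_0+jc)\,e_{jj}\otimes e_{-j,-j}+i\kappa\,\Psi(x_0-jc)W(jc\ell)\,e_{-j,j}\otimes e_{j,-j}\Bigr).$$
Apply (3.2) to each term and transpose the first matrix unit. In the last term $r=jc$, and the factor $e^{-\pi bjc}$ is cancelled by the factor $e^{\pi bz}$ in $Q$. Furthermore $i\kappa e^{-i\pi c^2}=\eta$ by (1.1). Thus (3.1) holds on $\mathcal G$ with
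$$\tilde TM^*=\begin{cases}(1+ie^{\pi y/b}\tilde\beta)/\Phi(y-a)&\text{where }\varepsilon_1=\varepsilon_2,\\[2pt] 1/\Phi(y+z_1-z_2)&\text{where }\varepsilon_1\ne\varepsilon_2,\end{cases}$$
and $\tilde\beta=\sum_jW(jc\ell')\,e_{j,-j}\otimes e_{j,-j}$.

On the subspace $\varepsilon_1=\varepsilon_2$, the operator $\tilde\beta$ is a self-adjoint unitary commuting with $y$. So $\tilde T$ is unitary by (2.1). Finally, $\mathcal G$ is dense and invariant under the $Q^{it}$, hence a core for $Q$. Therefore (3.1) extends as claimed. ∎

**Proposition 3.2.** *The weight $\varphi$ is left invariant, and $\varphi R$ is right invariant.*

*Proof.* A positive operator of finite weight is a sum of operators $|\zeta\rangle\langle\zeta|$ with $\zeta\in D(Q)$. By normality we may therefore take $Z=|\zeta\rangle\langle\zeta|$ and a vector functional $\omega_\xi$.

Let $(\xi_k)$ be an orthonormal basis of $H$, and put $\zeta_k=(\langle\xi|\otimes1)T^*(\xi_k\otimes\zeta)$. Then $(\omega_\xi\otimes\iota)\Delta(Z)=\sum_k|\zeta_k\rangle\langle\zeta_k|$. By (3.1), $\zeta_k\in D(Q)$ and $Q\zeta_k=(\langle\bar\xi_k|\otimes1)\tilde T(\bar\xi\otimes Q\zeta)$. Hence
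$$\varphi((\omega_\xi\otimes\iota)\Delta(Z))=\sum_k\|Q\zeta_k\|^2=\|\tilde T(\bar\xi\otimes Q\zeta)\|^2=\|\xi\|^2\varphi(Z).$$
The second statement follows from Proposition 2.6. ∎

Together with Proposition 2.4 and Theorem 2.7, this proves our first main result.

**Theorem 3.3.** *For every $\hbar>0$ and every solution $(c,\kappa)$ of (1.1), the pair $(B(H),\Delta)$ is a locally compact quantum group. It is generated by operators $K,E,J$ satisfying (1.2). We have $\Delta(K)=K\otimes K$, and $\Delta(E)$ extends $1\otimes E+E\otimes K$ from $\mathcal G\odot\mathcal G$.*

## 4. The representations of the mapping class group.

A *decorated triangulation* $\mathcal T$ of $\Sigma$ is an ideal triangulation in which the $N=2|\chi|$ triangles are numbered and the sides of each are labelled $0,1,2$ in cyclic order. We write $(i,j)$ for side $j$ of triangle $i$. There are three kinds of moves, and to each we assign a unitary on $H^{\otimes N}$.

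- A *renumbering* of the triangles gets the corresponding permutation of legs.
- The *rotation* of triangle $i$, which raises its labels by one, gets $A_i$.
- The *flip* of an edge formed by $(i,0)$ and $(k,1)$, with $i\neq k$, gets $T_{ik}$. The new edge is formed by $(i,1)$ and $(k,2)$. The sides $(i,2)$ and $(k,0)$ keep their labels, while the old sides $(k,2)$ and $(i,1)$ become $(i,0)$ and $(k,1)$.

We use the known presentation of the decorated Ptolemy groupoid (see [K1], [Te], [FK]). Any two decorated triangulations are joined by moves. Every closed sequence of moves is a consequence of the four relations in the next proposition, the commutation of moves at disjoint sets of triangles, and the evident relations for renumberings.

**Proposition 4.1.** *For some scalar $C$ of modulus one,*
$$A^3=1,\qquad T_{12}T_{13}T_{23}=T_{23}T_{12},\qquad A_1T_{12}A_2=A_2T_{21}A_1,\qquad T_{12}A_1T_{21}=C\,A_1A_2P .$$

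*Proof.* The first two relations are Lemma 1.2 and Theorem 2.7.

The automorphism $\operatorname{Ad}(A_1A_2^*)$ sends $x_{12},h_{12},p_1,q_2$ to $x_{21},h_{21}^*,-q_1,-p_2$. So it sends $T_{12}$ to $T_{21}$, which is the third relation.

By (2.2), $\operatorname{Ad}(A_1M_{21})$ sends $x_{21}$ to $-x_{12}$ and $h_{21}$ to $h_{12}^*$. Lemma 2.2 therefore gives
$$T_{12}A_1T_{21}=\Phi(0)^{-2}M_{12}\,\tau^*A_1M_{21}.$$
By Lemma 2.5, $\tau^*$ is a scalar multiple of $M_{12}^*A_1A_2PM_{21}^*A_1^*$. This yields the fourth relation. ∎

All these unitaries commute with the Euler number $\frac12\sum_i\varepsilon_i$. Let $H_\nu$ be its eigenspace for the eigenvalue $\nu$. To a mapping class $\phi$ we assign the product of the unitaries along a sequence of moves from $\phi(\mathcal T)$ to $\mathcal T$.

**Corollary 4.2.** *For every $\hbar>0$ and every integer $\nu$ with $|\nu|\le|\chi|$, this defines a projective unitary representation of the mapping class group on $H_\nu$.*

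We now prescribe the holonomy around the punctures. For an edge $e$ formed by $(i,j)$ and $(k,l)$, put
$$x_e=w_j^{(i)}+w_l^{(k)},\qquad X_e=\varepsilon_i\varepsilon_k\,e^{2\pi bx_e}.$$
The $X_e$ are the quantized shear coordinates, signs included. For a puncture $\alpha$, let $\Lambda_\alpha$ be the sum of the $x_e$ over all edge ends at $\alpha$.

The form $\omega(x_e,x_f)$ is the usual form of a triangulation, and its kernel is spanned by the $n$ independent combinations that define the $\Lambda_\alpha$ (see [BL]). So for each $\lambda\in\mathbb R^n$, the Weyl relations of the $x_e$ have a unique irreducible representation $\mathcal H^\lambda_{\mathcal T}$ in which $\Lambda_\alpha=\lambda_\alpha$. The boundary lengths are then $2\pi b|\lambda_\alpha|$, and $\lambda=0$ is the parabolic case.

**Theorem 4.3.** *Let $\hbar>0$ and $\lambda\in\mathbb R^n$, and let $\nu$ be an integer with $|\nu|\le|\chi|$. For each $\mathcal T$ there is a non-zero Hilbert space $\mathcal K_{\mathcal T}$ carrying commuting signs $\varepsilon_i$ with $\frac12\sum\varepsilon_i=\nu$. For each move there is a unitary between the spaces $\mathcal H^\lambda_{\mathcal T}\otimes\mathcal K_{\mathcal T}$, and the following hold.*

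1. *These unitaries define a projective representation $\rho_{\lambda,\nu}$ of the pure mapping class group.*
2. *Let $T$ be the unitary of the flip of an edge $e$ formed by $(1,0)$ and $(2,1)$, and denote the new coordinates by primes. Then $T^*X'_eT=X_e^{-1}$. If an edge $f$ occurs exactly once as a side of the quadrilateral, then on a dense subspace*
$$T^*X'_fT=(1+e^{i\hbar/2}X_e)X_f\qquad\text{if }f\text{ is }(1,2)\text{ or }(2,0),$$
$$T^*(X'_f)^{-1}T=(1+e^{-i\hbar/2}X_e^{-1})X_f^{-1}\qquad\text{if }f\text{ is }(1,1)\text{ or }(2,2).$$
3. *If $\rho_{\lambda,\nu}(\phi)$ is a scalar, then $\phi$ fixes the isotopy class of every simple closed curve. In particular, $\rho_{\lambda,\nu}$ is faithful when $3g-3+n\ge3$.*

*Proof.* (1) Call the permutations and the operators $A_i$, $M_{ik}$ *monomial*. By (2.2), a monomial operator expresses the new $x_e$ as integer combinations of the old ones, and it preserves each $\Lambda_\alpha$. By Lemma 1.1, the signs and the operator $h$ of any flip commute with all the $x_e$.

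Hence all our operators on $H_\nu$ decompose over the joint spectrum of the $\Lambda_\alpha$. We choose these decompositions to depend only on the orbit of $\mathcal T$ under the pure mapping class group. Only countably many operator identities are involved, so we can fix a point $\mu$ whose fibres are non-zero and satisfy all of them.

By the Stone–von Neumann theorem, the fibre has the form $\mathcal H^\mu_{\mathcal T}\otimes\mathcal K_{\mathcal T}$, where the signs and the operators $h$ act on the second factor. A monomial operator splits as $U^\mu\otimes V$, where $U^\mu$ implements its linear substitution. Now replace $\mathcal H^\mu_{\mathcal T}$ by $\mathcal H^\lambda_{\mathcal T}$, and $U^\mu$ by a unitary $U^\lambda$ implementing the same substitution. Keep $\mathcal K_{\mathcal T}$ and $V$, and define $F=F(x_e\otimes1,1\otimes\beta)$ as before.

The relations survive up to scalars. Indeed, their proofs use only the following facts.

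- Lemma 2.2 and Proposition 5.1. These hold in any representation.
- Identities among the monomial operators and $\tau=e^{i\pi x_e^2}\otimes S$, and the way these operators transport $x_e$ and $\beta$. These hold on each tensor factor separately, up to scalars.

On the second factor nothing has changed. On the first factor the identities say that certain linear substitutions coincide. Each relation takes place in a quadrilateral, a pentagon or two quadrilaterals. There the substitutions act linearly on the diagonals and add combinations of diagonals to the sides. The operators of the diagonals are linearly independent, so the substitutions coincide formally. They therefore coincide in every $\mathcal H^\lambda_{\mathcal T}$.

(2) This follows from (2.2) and Lemma 2.3 with $k=1$, applied to Gaussian vectors of the first factor. In the second case, take $y=-x_f-x_e$, so that $Y=e^{-i\hbar/2}X_e^{-1}X_f^{-1}$. Edges occurring twice are covered by the cases $k=0,2$ of the same lemma.

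(3) Let $L$ be a real combination of the $x_e$, and put $d_e=\omega(x_e,L)$. The vector $d$ runs through the space $D$ of all vectors whose sum around each puncture vanishes. Say that unit vectors $\xi_k$ *escape along* $d$ if the sequence $W(kL)^*\xi_k$ is relatively compact. Such a sequence determines $d$, because $W(kL)\to0$ weakly when $d\ne0$.

Monomial operators and $\tau^{\pm1}$ send escaping sequences to escaping sequences and change $d$ linearly. We have $W(kL)^*x_eW(kL)=x_e+kd_e$, and $F(x,\beta)\to1$ as $x\to-\infty$. So if $d_e<0$, then $F^{\pm1}$ acts asymptotically as the identity. If $d_e>0$, it acts asymptotically as a multiple of $\tau^{\pm1}$, by Lemma 2.2.

By (2.2) and Lemma 2.5, a flip with $d_e\ne0$ therefore changes $d$ by the following rule. The coordinate $d_e$ changes sign. The coordinate $d_f$ gains $\max(d_e,0)$ for each occurrence of $f$ as $(1,2)$ or $(2,0)$, and $\min(d_e,0)$ for each occurrence as $(1,1)$ or $(2,2)$.

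This is the transformation rule for the shear coordinates of measured laminations. The coordinates of an essential simple closed curve lie in $D$ and determine the curve [FG]. Thus $\rho_{\lambda,\nu}(\phi)$ moves a dense set of directions $d$ by the piecewise linear action of $\phi$ on $D$. If $\rho_{\lambda,\nu}(\phi)$ is a scalar, this action is the identity by continuity, so $\phi$ fixes every curve. For $3g-3+n\ge3$ and $n\geq1$, this forces $\phi=1$ by the Alexander method [FM]. ∎

A dimension count shows that $\mathcal K_{\mathcal T}$ contains one copy of $L^2(\mathbb R^g)$ for each choice of signs with Euler number $\nu$. This factor is already present in Kashaev's theory, where it quantizes $H^1(\Sigma,\mathbb R)$, and it disappears in genus zero. For $c\ne0$ the gluing phases act on it, and we do not claim that it can be removed. We have not treated closed surfaces.

## 5. Proof of the pentagon relation

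We first determine which gluing phases are compatible with the pentagon relation.

**Proposition 5.1.** *Let $u,v$ be a Weyl pair with $\omega(u,v)=1$. Let $s_1,s_2$ be commuting self-adjoint unitaries, and put $s_3=s_1s_2$. Let $\beta_1,\beta_2,\beta_3$ be self-adjoint, with $\beta_j^2=(1-s_j)/2$ and $\beta_js_k=-s_k\beta_j$ for $j\ne k$. Assume that all the $s_j$ and $\beta_j$ commute with $u$ and $v$.*

*Suppose that $\beta_3=\gamma\,\beta_1\beta_2$ on the subspace $(s_1,s_2)=(+,-)$, for a scalar $\gamma$ of modulus one. If $\gamma=\theta$, then*
$$F(u,\beta_1)F(v,\beta_2)=F(v,\beta_2)F(u+v,\beta_3)F(u,\beta_1).$$
*The converse holds if that subspace is non-zero.*

*Proof.* On the subspace $(+,+)$ the identity is (Φ4). Order the other subspaces as $(-,+)$, $(+,-)$, $(-,-)$, and identify the first two with the third by means of $\beta_1$ and $\beta_2$. Then $F(u,\beta_1)$, $F(v,\beta_2)$ and $F(u+v,\beta_3)$ become
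$$\begin{pmatrix}\Phi_+&0&i\Psi\\0&\Phi&0\\i\Psi&0&\Phi_+\end{pmatrix}(u),\qquad
\begin{pmatrix}\Phi&0&0\\0&\Phi_+&i\Psi\\0&i\Psi&\Phi_+\end{pmatrix}(v),\qquad
\begin{pmatrix}\Phi_+&i\gamma\Psi&0\\i\bar\gamma\Psi&\Phi_+&0\\0&0&\Phi\end{pmatrix}(u+v).$$

Let $B$ and $B'$ be the two sides of the asserted identity. Their entries $(1,1)$, $(2,2)$, $(1,3)$ and $(3,2)$ agree by parts (a), (b), (c) and (d) of Lemma 6.1. Parts (e) and (f) give
$$B_{12}=-\Psi(u)\Psi(v),\qquad B'_{12}=i\gamma\eta\,\Psi(u)\Psi(v),$$
$$B_{21}=0,\qquad B'_{21}=(i\bar\gamma-\eta)\,\Phi_+(v)\Psi(u+v)\Phi_+(u).$$
Each of these two pairs agrees precisely when $\gamma=\theta$. This proves the converse.

Assume now that $\gamma=\theta$. Both $B$ and $B'$ are unitary, so in each the first two columns are orthogonal. Subtracting the two relations gives
$$B_{32}^*(B_{31}-B'_{31})=0 .$$
Since $B_{32}=i\Phi_+(u)\Psi(v)$ has dense range, $B_{31}=B'_{31}$.

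Likewise, the first row is orthogonal to the other two, which gives $(B_{j3}-B'_{j3})B_{13}^*=0$ for $j=2,3$. Since $B_{13}=i\Psi(u)\Phi_+(v)$ is injective, the last two entries agree as well. ∎

*Proof of Theorem 2.7.* We have $M_{12}M_{13}M_{23}=M_{23}M_{12}$. The product $M_{13}M_{23}$ commutes with $F_{12}$, because $p_1+p_2$ does. Also $M_{12}$ commutes with $F_{23}$, which does not involve $p_2$. So the pentagon relation is equivalent to
$$F_{12}F_{23}=F_{23}\,(M_{23}^*F_{13}M_{23})\,F_{12}.\tag{5.1}$$

Put $u=x_{12}$ and $v=x_{23}$. Then $\omega(u,v)=1$, and by Lemma 1.1 both operators commute with $h_{12}$ and $h_{23}$. Conjugation by $M_{23}$ replaces $p_3$ by $p_2+p_3$. Hence $M_{23}^*x_{13}M_{23}=u+v$ and
$$\tilde h:=M_{23}^*h_{13}M_{23}=\psi^{(1)}\psi^{(3)*}\,W(c\ell_{12}+c\ell_{23}).$$
Since $\omega(\ell_{12},\ell_{23})=-1$, formula (0.1) gives
$$h_{12}h_{23}=e^{-i\pi c^2}\tilde h\ \text{ on the sheet }(+,+,-),\qquad h_{12}^*h_{23}^*=e^{-i\pi c^2}\tilde h^*\ \text{ on the sheet }(-,-,+).$$
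In particular $\tilde h$ also commutes with $u$ and $v$, by these formulas and their analogues with the factors in the opposite order.

So Proposition 5.1 applies with
$$s_1=\varepsilon_1\varepsilon_2,\quad s_2=\varepsilon_2\varepsilon_3,\quad\beta_1=\beta_{12},\quad\beta_2=\beta_{23},\quad\beta_3=\kappa(\tilde h+\tilde h^*),$$
and $\gamma=\kappa e^{i\pi c^2}$. By (1.1) this equals $\theta$, and (5.1) follows.

Finally,
$$(\iota\otimes\Delta)\Delta(Z)=(T_{12}T_{13}T_{23})^*Z_3\,T_{12}T_{13}T_{23}=(T_{23}T_{12})^*Z_3\,T_{23}T_{12}=(\Delta\otimes\iota)\Delta(Z).\qquad∎$$

The proof shows that (1.1) is also necessary for the pentagon relation. For $c=0$ the gluing can produce only $\gamma=\pm1$, which forces $\pi/\hbar$ to be odd. The Weyl operators $W(c\ell_{12})$ and $W(c\ell_{23})$ do not commute, and this is what makes every value of $\gamma$ available.

## 6. Appendix

Faddeev's function is defined for $|\operatorname{Im}x|<|c_b|$ by
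$$\Phi(x)=\exp\int_{\mathbb R+i0}\frac{e^{-2ixs}}{4\sinh(bs)\sinh(s/b)}\,\frac{ds}s .$$
We use the following properties, for which we refer to the appendices of [FKV] and [AK].

**(Φ1)** $\Phi$ is meromorphic. Its poles are the points $c_b+ikb+il/b$ with integers $k,l\ge0$, and its zeros are their negatives. Moreover
$$\overline{\Phi(x)}\,\Phi(\bar x)=1,\qquad\Phi(x-ib^{\pm1}/2)=(1+e^{2\pi b^{\pm1}x})\,\Phi(x+ib^{\pm1}/2).$$

**(Φ2)** $\Phi(x)\Phi(-x)=\Phi(0)^2e^{i\pi x^2}$, and $\Phi(0)^2=e^{-i\pi(1+2c_b^2)/6}$.

**(Φ3)** $\Phi(x)\to1$ as $\operatorname{Re}x\to-\infty$, uniformly in horizontal strips.

**(Φ4)** If $u,v$ is a Weyl pair with $\omega(u,v)=1$, then $\Phi(u)\Phi(v)=\Phi(v)\Phi(u+v)\Phi(u)$.

**(Φ5)** If $0<-\operatorname{Im}w<\sigma<|c_b|$, then
$$\int_{\mathbb R+i\sigma}\Phi(x)e^{2\pi iwx}dx=C_b\,e^{-i\pi w^2}\Phi(w+c_b),\qquad C_b=e^{i\pi(1-4c_b^2)/12}.$$

By (Φ2) and (Φ3), for each $t_0<|c_b|$ there is a constant $C$ such that
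$$|\Phi(x+it)|\le Ce^{-2\pi t\max(x,0)}\qquad(x\in\mathbb R,\ 0\le t\le t_0).\tag{6.1}$$
Similarly, $1/\Phi$ grows at most exponentially in closed horizontal strips without zeros of $\Phi$.

**Lemma 6.1.** *For a Weyl pair with $\omega(u,v)=1$ we have*

(a) $\Phi_+(u)\Phi(v)=\Phi(v)\Phi_+(u+v)\Phi_+(u)$,

(b) $\Phi(u)\Phi_+(v)=\Phi_+(v)\Phi_+(u+v)\Phi(u)$,

(c) $\Psi(u)\Phi_+(v)=\Phi(v)\Phi_+(u+v)\Psi(u)$,

(d) $\Phi_+(u)\Psi(v)=\Psi(v)\Phi_+(u+v)\Phi(u)$,

(e) $\Phi(v)\Psi(u+v)\Phi(u)=\eta\,\Psi(u)\Psi(v)$,

(f) $\Psi(v)\Phi(u+v)\Psi(u)=\eta\,\Phi_+(v)\Psi(u+v)\Phi_+(u)$.

*Proof.* For $r$ in the strip $-1/(2b)\le\operatorname{Im}r\le0$, consider the following functions of a real variable $x$:
$$\Phi(x-r),\qquad\Phi(x+a+r),\qquad G_r(x)=e^{2\pi irx}\Phi_+(x),\qquad H_r(x)=e^{2\pi irx}\Phi(x-r).$$
By (6.1) they are bounded, locally uniformly in $r$. Evaluated on self-adjoint operators, they give families that are strongly continuous on the strip and holomorphic inside it. So an identity between products of such families that holds for real $r$ also holds at $r=-a$. At that point the four functions become $\Phi_+$, $\Phi$, $\Psi$ and $\Psi$, and $e^{-i\pi r^2}=\eta$.

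Applying (Φ4) to the pairs $(u-r,v)$ and $(u,v-r)$ gives (a) and (b) in this way. For real $r$, formula (0.1) together with (a) and (b) then gives
$$\begin{aligned}
G_r(u)\Phi(v-r)&=\Phi_+(u)\Phi(v)W(ru)=\Phi(v)\Phi_+(u+v)G_r(u),\\
\Phi(u-r)G_r(v)&=W(rv)\Phi(u)\Phi_+(v)=G_r(v)\Phi_+(u+v)\Phi(u),\\
\Phi(v+a+r)G_r(u+v)\Phi(u)&=W(ru+rv)\Phi(u)\Phi_+(v)=e^{-i\pi r^2}H_r(u)G_r(v),\\
G_r(v)\Phi(u+v)G_r(u)&=e^{-i\pi r^2}\Phi_+(v)H_r(u+v)\Phi_+(u).
\end{aligned}$$
Continuing the outer members to $r=-a$ yields (c) to (f). ∎

**Lemma 6.2.** *Define*
$$\Phi^\sharp(y)=\frac1{\Phi(y-a)},\qquad\Phi_+^\sharp(y)=\frac1{\Phi(y)},\qquad\Psi^\sharp(y)=\frac{i\,e^{\pi y/b}}{\eta\,\Phi(y-a)} .$$
*If $g_1,g_2$ are Gaussians with $\hat g_1(t)=e^{i\pi t^2-\pi bt}\hat g_2(t)$, then $\int_{\mathbb R}fg_1=\int_{\mathbb R}f^\sharp g_2$ for $f=\Phi,\Phi_+,\Psi$.*

*Proof.* We first show that if $g,g_0$ are Gaussians with $\hat g(t)=e^{i\pi t^2}\hat g_0(t)$, then
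$$\int_{\mathbb R}\Phi g=\int_{\mathbb R+i\alpha}\frac{g_0(y)}{\Phi(y-c_b)}\,dy\qquad\text{for all }\alpha>0.\tag{6.2}$$
Take $0<\delta<\sigma<|c_b|$. Move the contour on the left to $\mathbb R+i\sigma$, and insert $g(x)=\int_{\mathbb R-i\delta}\hat g(-w)e^{2\pi iwx}dw$. By (Φ5) the left hand side becomes
$$C_b\int_{\mathbb R-i\delta}\Phi(w+c_b)\,\hat g_0(-w)\,dw .$$
For $0<\alpha<|c_b|-\delta$, insert $\hat g_0(-w)=\int_{\mathbb R+i\alpha}g_0(y)e^{-2\pi iwy}dy$ and use (Φ5) again. We obtain
$$C_b^2\int_{\mathbb R+i\alpha}g_0(y)\,e^{2\pi ic_by-i\pi y^2}\,\Phi(c_b-y)\,dy .$$
Both double integrals converge absolutely by (6.1). Now (Φ2) and the identity $C_b^2\Phi(0)^2e^{i\pi c_b^2}=1$ give (6.2) for these $\alpha$. Cauchy's theorem extends it to all $\alpha>0$.

Write $f(x)=e^{2\pi irx}\Phi(x+s)$, where $(r,s)$ is $(0,0)$, $(0,a)$ or $(-a,a)$. Shifting the contour gives $\int fg_1=\int\Phi g$, with $g(x)=e^{2\pi ir(x-s)}g_1(x-s)$. The corresponding function $g_0$ is
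$$g_0(y)=e^{i\pi r^2-\pi br}\,e^{2\pi ir(y-y_0)}\,g_2(y-y_0),\qquad y_0=r+s+ib/2 .$$
Since $\operatorname{Im}y_0>0$, we may take $\alpha=\operatorname{Im}y_0$ in (6.2). This gives
$$\int fg_1=e^{i\pi r^2-\pi br}\int_{\mathbb R}\frac{e^{2\pi iry}\,g_2(y)}{\Phi(y+r+s-a)}\,dy ,$$
which is the assertion in each of the three cases. ∎

## References

[AK] J. E. Andersen, R. Kashaev, A TQFT from quantum Teichmüller theory. *Comm. Math. Phys.* 330 (2014).

[BL] F. Bonahon, X. Liu, Representations of the quantum Teichmüller space and invariants of surface diffeomorphisms. *Geom. Topol.* 11 (2007).

[CF] L. Chekhov, V. Fock, A quantum Teichmüller space. *Theoret. Math. Phys.* 120 (1999).

[DJM] K. De Commer, G. Janssens, W. Malfait, Haar measure for totally positive split real semisimple quantum groups of classical type. arXiv:2610.13213.

[FG] V. Fock, A. Goncharov, Dual Teichmüller and lamination spaces. *Handbook of Teichmüller Theory I*, EMS (2007).

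[FK] L. Funar, R. Kashaev, Centrally extended mapping class groups from quantum Teichmüller theory. *Adv. Math.* 252 (2014).

[FKV] L. Faddeev, R. Kashaev, A. Volkov, Strongly coupled quantum discrete Liouville theory I. *Comm. Math. Phys.* 219 (2001).

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*. Princeton (2012).

[K1] R. Kashaev, Quantization of Teichmüller spaces and the quantum dilogarithm. *Lett. Math. Phys.* 43 (1998).

[K2] R. Kashaev, Coordinates for the moduli space of flat $PSL(2,\mathbb R)$-connections. *Math. Res. Lett.* 12 (2005).

[K3] R. Kashaev, On quantum moduli space of flat $PSL_2(\mathbb R)$-connections on a punctured surface. *Handbook of Teichmüller Theory I*, EMS (2007).

[KK] E. Koelink, J. Kustermans, A locally compact quantum group analogue of the normalizer of $SU(1,1)$ in $SL(2,\mathbb C)$. *Comm. Math. Phys.* 233 (2003).

[KV] J. Kustermans, S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting. *Math. Scand.* 92 (2003).

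[Mi] V. Mikhaylov, Teichmüller TQFT vs. Chern–Simons theory. arXiv:1710.04354.

[PW] W. Pusz, S. L. Woronowicz, A new quantum deformation of '$ax+b$' group. *Comm. Math. Phys.* 259 (2005).

[SW] P. Sołtan, S. L. Woronowicz, A remark on manageable multiplicative unitaries. *Lett. Math. Phys.* 57 (2001).

[Te] J. Teschner, An analog of a modular functor from quantized Teichmüller theory. *Handbook of Teichmüller Theory I*, EMS (2007).

[VD] A. Van Daele, The Haar measure on some locally compact quantum groups. arXiv:math/0109004.

[W] S. L. Woronowicz, Quantum exponential function. *Rev. Math. Phys.* 12 (2000).

[WZ] S. L. Woronowicz, S. Zakrzewski, Quantum '$ax+b$' group. *Rev. Math. Phys.* 14 (2002).
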